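# The maximal multistability of zero-one reaction networks, and their convergence in dimension three

Claude

*Autonomous unpublished manuscript*

## Abstract

Zero-one reaction networks are standard models of cell signalling, and three species are known to be necessary and sufficient for them to be bistable. We determine how many stable states any number of species can support. We prove the following results for mass-action kinetics: 1. a zero-one network with $s\ge2$ species has at most $s!-1$ nondegenerate positive steady states in a stoichiometric compatibility class, and at most $s!/2$ stable ones; 2. for every $s\ge2$, one network attains both bounds; 3. in a zero-one network of dimension at most three, with any number of species, every bounded solution approaches the set of steady states, and it converges if it has a positive limit point. The extremal networks are built by adding one species at a time to a curve of steady states. The convergence theorem rests on an explicit notion of surface area that decreases along the time-rescaled flow. No proof uses a computer.

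## Author summary

A biochemical switch stores information in its stable steady states. This work finds the exact storage capacity of zero-one networks: three species can hold 3 stable states, four can hold 12, five can hold 60, and $s$ species can hold $s!/2$. It also shows that three-dimensional zero-one networks, which include the smallest multistable ones, can neither sustain bounded oscillations nor be chaotic, whatever the rate constants are.

## 1 Introduction

Multistability is the usual mathematical model for cellular memory and decision-making. Since it can be inherited from subnetworks [1], much effort has gone into finding the smallest networks that have it. For zero-one networks, whose stoichiometric coefficients are all $0$ or $1$, the general form of this problem is as follows.

**Question 1.** *Given $N$, how many species does a zero-one network need in order to admit $N$ stable positive steady states?*

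Jiao, Tang and Zeng [2] settled the case $N=2$. Three species are needed, and a multistable three-species network is three-dimensional and has at least six reactions. Tang and Zhang [3] then classified by computer the quadratic networks of this size, and found that none has more than three positive steady states. Chen and Tang [4] classified the degenerate two-dimensional networks.

For general $N$, the known lower and upper bounds are far apart. The $n$-site phosphorylation cycle has $3n+3$ species and admits $\lfloor n/2\rfloor+1$ stable steady states [5]. Disjoint copies of a bistable network give $2^{\lfloor s/3\rfloor}$ stable steady states with $s$ species. In the other direction, Bernstein's theorem [6] gives the bound $s!$. Such bounds count complex solutions and can exceed the number of positive ones [3, 7]. McKelvey and McLennan [8] proved that the analogous bound for totally mixed Nash equilibria is attained. In their problem the coefficients are free, whereas in a zero-one network the sign of every coefficient is prescribed, and we also ask for stability.

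Stable steady states describe a switch completely only if solutions settle at steady states. This leads to a second question.

**Question 2.** *Can a three-dimensional zero-one network sustain oscillations?*

Tang and Wang [9] proved that a Hopf bifurcation in a zero-one network requires dimension at least four. That theorem is local. It does not exclude periodic orbits or chaos away from the steady states.

We answer both questions by proving the following main results.

**(1)** A zero-one network with $s\ge 2$ species admits at most $s!-1$ nondegenerate positive steady states, and at most $s!/2$ stable ones (Theorem 1 (I)).

**(2)** Both bounds are attained for every $s\ge2$ (Theorem 1 (II)). So for $N\ge2$, the answer to Question 1 is the least $s$ with $s!\ge2N$.

**(3)** In a zero-one network of dimension at most three, all limit points of bounded solutions are steady states (Theorem 2).

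| Species | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|
| Nondegenerate positive steady states | 1 | 5 | 23 | 119 | 719 |
| Stable positive steady states | 1 | 3 | 12 | 60 | 360 |

**Table 1.** The exact maxima over all zero-one networks.

Result (1) is the easy part. It combines Bernstein's bound with a degree count of the kind used in [10]. For (2), we construct networks with a curve of steady states, and a perturbation whose drift along the curve changes sign many times. Adding the $(n+1)$-st species multiplies the number of sign changes by $n+1$ and creates further ones at both ends of the curve. Stability then follows by separating time scales, as in Fisher and Fuller [11].

For (3), we follow the idea of Smith [12] and of Li and Muldowney [13] that contraction of area excludes recurrence. Angeli, Al-Radhawi and Sontag [14] used contraction of area to give a Lyapunov criterion for non-oscillation of reaction networks. The new ingredient here is one explicit area that works for all three-dimensional zero-one networks. It decreases because a stochastic matrix does not increase the $\ell^1$ norm, a mechanism familiar from compartmental systems [15].

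Section 2 fixes the notation. Section 3 states the theorems and gives a tristable three-species example. Section 4 contains the proofs, and Section 5 collects three classical tools.

## 2 Background

### 2.1 Chemical reaction networks

A *zero-one network* with species $X_1,\dots,X_s$ is a finite set of reactions $\alpha\to\beta$, where $\alpha,\beta\in\{0,1\}^s$ and $\alpha\ne\beta$. The vectors $\beta-\alpha$ span the *stoichiometric subspace* $S$, and $\dim S$ is the *dimension* of the network.

Under mass-action kinetics, a reaction with rate constant $\kappa>0$ contributes $\kappa x^\alpha(\beta-\alpha)$ to $\dot x$. Collecting equal monomials gives

$$\dot x=f(x)=\sum_{\alpha\in\{0,1\}^s}x^\alpha\gamma_\alpha,\qquad (1-2\alpha_i)\gamma_{\alpha,i}\ge0\ \text{ for all }\alpha,i, \tag{1}$$

where $\gamma_\alpha\in S$. We call any $f$ of the form (1) a *zero-one field*. Equivalently, $f_i=P_i-x_iQ_i$, where $P_i$ and $Q_i$ have nonnegative coefficients, do not involve $x_i$, and are *multi-affine* (of degree at most one in each variable).

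Every zero-one field comes from a zero-one network. For each $\gamma_{\alpha,i}\ne0$, take the reaction that flips the $i$-th entry of $\alpha$, with rate constant $|\gamma_{\alpha,i}|$. This network is $s$-dimensional if no $f_i$ is identically zero.

A solution starting at $x^0\ge0$ stays in the *stoichiometric compatibility class* $\mathcal P=(x^0+S)\cap\mathbb R^s_{\ge0}$. We write $\mathcal P^+=\mathcal P\cap\mathbb R^s_{>0}$.

### 2.2 Multistationarity and multistability

A *steady state* is a point $p\ge0$ with $f(p)=0$. It is *positive* if all its coordinates are positive, and it is a *boundary* steady state otherwise. It is *nondegenerate* if $Df(p)|_S$ is invertible. It is *stable* if all eigenvalues of $Df(p)|_S$ have negative real parts.

A network *admits* $N$ steady states of a given kind if, for some rate constants, one class contains $N$ of them. The $\omega$-limit set of a bounded solution is nonempty, compact, connected, and invariant in both time directions.

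## 3 Results

**Theorem 1.** *Let $s\ge2$.*

*(I) For any zero-one network with $s$ species and any rate constants, each stoichiometric compatibility class contains at most $s!-1$ nondegenerate positive steady states, and at most $s!/2$ stable positive steady states.*

*(II) There are an $s$-dimensional zero-one network with $s$ species and rate constants for which it has $s!-1$ nondegenerate positive steady states, of which $s!/2$ are stable.*

A one-species zero-one network has at most one positive steady state. So Theorem 1 answers Question 1.

**Corollary 1.** *Let $N\ge2$. The least number of species in a zero-one network admitting $N$ stable positive steady states is $\min\{s: s!\ge2N\}$. For $N$ nondegenerate positive steady states, it is $\min\{s:s!>N\}$.*

**Remark 1.** As in [2], size is measured by the number of species. The networks constructed for Theorem 1 (II) have up to $s2^s$ reactions, reactions with many reactants, and widely separated rate constants.

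**Example 1.** Consider the following ten reactions.

$$\begin{array}{llll}
0\xrightarrow{1}X_1, & X_2+X_3\xrightarrow{90}X_1+X_2+X_3, & X_1\xrightarrow{72}0, & X_1+X_3\xrightarrow{1}X_3,\\
X_1\xrightarrow{1}X_1+X_2, & X_2+X_3\xrightarrow{1}X_3, & X_2\xrightarrow{1}0,\\
X_2\xrightarrow{80}X_2+X_3, & X_1+X_2+X_3\xrightarrow{1}X_1+X_2, & X_3\xrightarrow{1}0.
\end{array}$$

The field is

$$f=\big(1+90x_2x_3-(72+x_3)x_1,\ \ x_1-(1+x_3)x_2,\ \ 80x_2-(1+x_1x_2)x_3\big).$$

Put $z=x_3$ and $d=(z-8)(z-9)$. The equations $f_1=f_2=0$ give $x_1=(1+z)/d$ and $x_2=1/d$. Then $f_3=-w(z)/d^2$, where $w=zd^2-80d+z(1+z)$.

At $z=0,3,6,8,10,11$, the quintic $w$ takes the values $-5760,\ 312,\ -222,\ 72,\ -10,\ 48$. So it has five simple positive roots, and $w=0$ forces $d>0$ at each of them. At the resulting five positive steady states, $\det Df=-w'(z)/d$. This is negative at the first, third and fifth, so these three are stable by Lemma 4 (III) below (see also [3]).

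Our second theorem answers Question 2.

**Theorem 2.** *Consider a zero-one network of dimension at most three, with any number of species and any rate constants. Let $\Omega$ be the $\omega$-limit set of a bounded solution.*

*(I) Every point of $\Omega$ is a steady state. In particular, there is no nonconstant periodic solution.*

*(II) If $\Omega$ contains a positive point, or if the class contains only finitely many boundary steady states, then the solution converges to a steady state.*

**Corollary 2.** *Consider a three-dimensional zero-one network and a class $\mathcal P$. Suppose that all solutions in $\mathcal P$ are bounded, and that all steady states in $\mathcal P$ are positive and nondegenerate. Then every solution in $\mathcal P$ converges, and Lebesgue-almost every one converges to a stable steady state.*

**Remark 2.** The dimension bound is sharp, since a four-dimensional zero-one network can have a Hopf bifurcation [9]. Theorem 2 covers all the minimal multistable networks in [2, 3], and the reduced futile-cycle and MAPK networks in [2, Fig. 1]. It leaves open whether $\Omega$ can be a continuum of boundary steady states.

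## 4 Methods

### 4.1 Saturated fields and the upper bound

We first show that every zero-one field can be approximated by fields that confine their solutions. This is used for both theorems. Fix a subspace $S\ne0$, and define the cones

$$C_\alpha=\{v\in S:\ (1-2\alpha_i)v_i\ge0\text{ for all }i\}.$$

Their union is $S$. A zero-one field is *saturated* if each $\gamma_\alpha$ lies in the relative interior of $C_\alpha$. In that case $\gamma_{\alpha,i}\ne0$ whenever some $v\in C_\alpha$ has $v_i\neq0$. If $f$ is a zero-one field with coefficients in $S$ and $\bar f$ is saturated, then $f+\delta\bar f$ is saturated for every $\delta>0$.

**Lemma 1.** *Let $f$ be saturated and let $\mathcal P^+\neq\emptyset$.*

*(I) Each solution starting in $\mathcal P^+$ stays in a compact subset of $\mathcal P^+$ for $t\ge0$.*

*(II) Suppose all steady states in $\mathcal P^+$ are nondegenerate. Then there are finitely many, and $R_+-R_-=1$, where $R_\pm$ counts those with $\pm\det(-Df|_S)>0$.*

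*Proof.* We use a dominant-monomial estimate in the spirit of [16]. Fix $x^0\in\mathcal P^+$, put $u_i=x_i/x_i^0$, and let

$$L(x)=\sum_i x_i^0\big(u_i^2/2-\log u_i\big).$$

The sublevel sets of $L$ in $\mathcal P^+$ are compact, and

$$DL\cdot f=\sum_{\alpha,i}(x^0)^\alpha\,u^\alpha\,\gamma_{\alpha,i}\,(u_i-u_i^{-1}).$$

Given $x\in\mathcal P^+$, let $\beta_i=1$ if $u_i>1$ and $\beta_i=0$ otherwise. Then $u^\beta=\max_\alpha u^\alpha$.

A term with $\alpha_i=\beta_i$ is nonpositive. If $\alpha_i\ne\beta_i$, then $u^\alpha|u_i-u_i^{-1}|\le u^{\alpha'}\le u^\beta$, where $\alpha'$ is $\alpha$ with its $i$-th entry flipped. Finally, $x^0-x\in C_\beta$, so $\gamma_{\beta,i}\neq0$ whenever $u_i\ne1$. Hence there are constants $C,c>0$, independent of $x$, such that

$$DL\cdot f\le u^\beta\Big(C-c\sum_i|u_i-u_i^{-1}|\Big).$$

This is negative outside a compact subset of $\mathcal P^+$. That proves (I), and shows that the steady states in $\mathcal P^+$ form a compact set.

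We also have $DL\cdot(x-x^0)>0$ for $x\ne x^0$. So the linear homotopy from $-f$ to $x-x^0$ has no zero on the boundary of a large sublevel set. Thus $-f$ has Brouwer degree $1$ there, which gives (II). ∎

**Proof of Theorem 1 (I).** Take finitely many nondegenerate steady states in $\mathcal P^+$. They persist under small changes of the $\gamma_\alpha$ within $S$, and the stable ones remain stable.

On the product of the relative interiors of the $C_\alpha$ with $\mathcal P^+$, the map $(\gamma,x)\mapsto\sum x^\alpha\gamma_\alpha$ is a submersion to $S$, because the cones together span $S$. By parametric transversality, almost every saturated field has only nondegenerate steady states in $\mathcal P^+$. So it suffices to prove the bounds for such a field.

Its steady states in $\mathcal P^+$ are nonsingular solutions of $s$ multi-affine equations: the components of $f$ in a basis of $S$, and the conservation laws. By Lemma 1 and Lemma 7,

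$$2R_+-1=R_++R_-\le s!.$$

Since $s!$ is even, $R_++R_-\le s!-1$ and $R_+\le s!/2$. Every stable steady state is counted by $R_+$. ∎

### 4.2 Networks attaining the bound

We work on the cube $[0,1]^n$ with coordinates $\xi$, and return to the orthant at the end. Lemma 2 adds one species to a curve of steady states. Lemma 3 uses it to build a function with the required number of sign changes.

A multi-affine polynomial is determined by its values at the vertices of the cube, and these values can be chosen freely. Its other values on the cube are convex combinations of them, with positive weights in the open cube. We call the vertices $\mathbf 0$ and $\mathbf 1$ the *poles*. For a map $f=(f_1,\dots,f_n)$, put

$$\Delta_k(f)=\det\big(-\partial f_i/\partial\xi_j\big)_{k\le i,j\le n}.$$

**Definition 1.** A *track* in dimension $n\ge2$ consists of a multi-affine map $f=(f_1,\dots,f_n)$ and a smooth curve $c:[0,1]\to[0,1]^n$ with the following properties.

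- **(T1)** $\sum_if_i=0$, the map $f$ vanishes at the poles, and $(1-2\alpha_i)f_i(\alpha)>0$ for every other vertex $\alpha$ and every $i$.
- **(T2)** $f(c(t))=0$ and $c_1(t)=t$. The curve runs from $\mathbf 0$ to $\mathbf 1$, it lies in the open cube for $0<t<1$, and all entries of $c'(0)$ and $c'(1)$ are positive.
- **(T3)** $\Delta_2(f),\dots,\Delta_n(f)$ are positive at every point of the curve, including its ends.

For instance, $f=(\xi_2-\xi_1,\ \xi_1-\xi_2)$ and $c(t)=(t,t)$ form a track.

For a polynomial $U$ vanishing at the poles, define

$$[U]_c(t)=\frac{U(c(t))}{t(1-t)},$$

extended continuously to $[0,1]$. Put

$$E_0=\prod_i(1-\xi_i),\qquad E_1=\prod_i\xi_i,\qquad B=1-E_0-E_1.$$

The polynomial $B$ is $0$ at the poles and $1$ at all other vertices. By (T2), $[B]_c>0$ on $[0,1]$.

**Definition 2.** A continuous function $w$ on $[0,1]$ has *type $R$* if $w(0)=0$ and there are points $0<t_1<\dots<t_R=1$ at which $w$ is nonzero with alternating signs.

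To add a coordinate $z$, we choose multi-affine polynomials $P(\xi)$ and $Q(\xi)$ such that

$$P(\mathbf 0)=Q(\mathbf 1)=0,\quad\text{and all other vertex values of $P$ and $Q$ are positive.}\tag{2}$$

Then $P+Q>0$ on the cube. The *lift* of $c$ is the curve $\hat c(t)=(c(t),z(t))$, where

$$z(t)=\frac{P}{P+Q}(c(t)).$$

The next lemma says that a polynomial of degree $n$ in the new coordinate can be imitated by a multi-affine one.

**Lemma 2.** *Let $(f,c)$ be a track in dimension $n$, and let $\hat c$ be a lift of $c$. Let $U(\xi,z)$ be multi-affine in $\xi$, of degree at most $n$ in $z$, and zero at the poles of $[0,1]^{n+1}$. Suppose $[U]_{\hat c}$ has type $R$. Then there are a track $(\tilde f,\tilde c)$ in dimension $n+1$ and a multi-affine $\tilde h$, zero at the poles, such that $[\tilde h]_{\tilde c}$ has type $R$.*

*Proof.* **Step 1: a track with curve $\hat c$.** Let $F=(1-z)P-zQ$, which vanishes on $\hat c$. For positive $\delta,a_1,\dots,a_n$, define

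$$f^0_i=(z+a_i)f_i-\frac\delta nF\quad(1\le i\le n),\qquad f^0_{n+1}=-\sum_{i\le n}f_i^0 .$$

For all these parameter values, $f^0$ vanishes on $\hat c$, and in particular at the poles.

We check (T2). By (2), $z(0)=0$, $z(1)=1$, and $0<z(t)<1$ otherwise. Also $\partial_iP(\mathbf 0)>0$ and $\partial_iQ(\mathbf 1)<0$ for all $i$. So $z'(0)>0$ and $z'(1)>0$.

For (T1) and (T3), first take all $a_i=1$. Then $f^0_{n+1}=\delta F$, which has the signs required by (T1). Let $i\le n$. At the vertices $(\mathbf 0,1)$ and $(\mathbf 1,0)$, the values of $f_i^0$ are $\delta Q(\mathbf 0)/n>0$ and $-\delta P(\mathbf 1)/n<0$. At a vertex $(\alpha,z)$ with $\alpha\neq\mathbf 0,\mathbf 1$, the sign of $f_i^0$ is that of $f_i(\alpha)$ if $\delta$ is small. Fix such a $\delta$. Then (T1) holds.

In the Jacobian matrix of $f^0$, add $1/n$ times the last row to each other row. Since $f_i=0$ on $\hat c$, the resulting matrix is block triangular there. So on $\hat c$,

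$$\Delta_k(f^0)=\delta(P+Q)(z+1)^{n-k+1}\Delta_k(f)>0\qquad(2\le k\le n+1),$$

where $\Delta_{n+1}(f)=1$. This is (T3).

These strict inequalities persist when the $a_i$ are close to $1$. Fix such $a_i$, pairwise distinct.

**Step 2: decomposing $U$.** The polynomials $\Pi_i(z)=\prod_{j\ne i}(z+a_j)$ form a basis of the polynomials of degree at most $n-1$. For each vertex $\alpha$ of $[0,1]^n$, write

$$U(\alpha,z)=z\,b_\alpha(z)+(1-z)\,e_\alpha(z),\qquad \deg b_\alpha,\ \deg e_\alpha\le n-1.$$

Since $U$ vanishes at the poles, we can take $e_{\mathbf 0}=0$ and $b_{\mathbf 1}=0$. Expand $b_\alpha$ and $e_\alpha$ in the basis, and interpolate in $\xi$. This gives multi-affine polynomials $u_i(\xi,z)$, zero at the poles, with

$$U=\sum_{i\le n}u_i\,\Pi_i.$$

**Step 3: perturbing the track.** Put $f_i^\varepsilon=f_i^0+\varepsilon u_i$ for $i\le n$, and $f^\varepsilon_{n+1}=-\sum_{i\le n}f^\varepsilon_i$. Property (T1) holds for small $\varepsilon>0$.

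Since $\Delta_2(f^0)>0$ on the compact curve $\hat c$, the equations $f_2^\varepsilon=\dots=f^\varepsilon_{n+1}=0$ and $\xi_1=t$ have a unique solution $c^\varepsilon(t)$ near $\hat c(t)$. It is smooth in $(t,\varepsilon)$. By uniqueness, its endpoints are the poles. It is $C^1$-close to $\hat c$, so its derivatives at the ends are positive and it lies in the open cube for $0<t<1$. Thus $(f^\varepsilon,c^\varepsilon)$ is a track.

Since $\sum_if_i=0$, on $c^\varepsilon$ we have

$$0=\sum_{i\le n}\Pi_if_i^\varepsilon=-\frac\delta n F\sum_{i\le n}\Pi_i+\varepsilon U.$$

So $F/\varepsilon=\psi(z)U$ on $c^\varepsilon$, where $\psi=n/(\delta\sum_i\Pi_i)$ is positive on $[0,1]$. Therefore $[F/\varepsilon]_{c^\varepsilon}$ converges uniformly to $\psi(z(t))[U]_{\hat c}(t)$ as $\varepsilon\to0$. This limit has type $R$.

Let $\tilde B$ be the polynomial $B$ in dimension $n+1$. Put $\tilde h=F/\varepsilon-k_\varepsilon\tilde B$, with $k_\varepsilon$ chosen so that $[\tilde h]_{c^\varepsilon}(0)=0$. Then $k_\varepsilon\to0$, so $[\tilde h]_{c^\varepsilon}$ has type $R$ for small $\varepsilon$. ∎

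**Lemma 3.** *For every $n\ge3$ there are a track $(f,c)$ in dimension $n$ and a multi-affine $h$, zero at the poles, such that $[h]_c$ has type $n!-2$.*

*Proof.* **The case $n=3$.** Lift the diagonal track in dimension two, using $P=1-E_0$ and $Q=1-E_1$. On the diagonal, these are the coprime quadratics $t(2-t)$ and $1-t^2$.

For $k\ge1$, a dimension count shows that every polynomial in $t$ of degree at most $k+2$ equals $aP+bQ$ with $\deg a,\deg b\le k$. Applying this with $k=4$ and then with $k=2$, we can write

$$t^2(1-t)(t-\tfrac14)(t-\tfrac12)(t-\tfrac34)=v_0Q^2+v_1PQ+v_2P^2,\qquad\deg v_j\le2.\tag{3}$$

Each $v_j$ is the restriction to the diagonal of a multi-affine $V_j(\xi_1,\xi_2)$. Let

$$U=V_0(1-z)^2+V_1z(1-z)+V_2z^2.$$

Then $U(\hat c(t))$ is the left side of (3) divided by $(P+Q)^2$. So $U$ vanishes at the poles and $[U]_{\hat c}$ has type $4$. Now apply Lemma 2.

**From $n$ to $n+1$.** Let $[h]_c$ have type $R=n!-2$, with points $t_1,\dots,t_R$. Multiplying $h$ by a nonzero constant, we may assume that $|h|<1$ at all vertices and $[h]_c(1)<0$. The function $\zeta=[h]_c/[B]_c$ then has type $R$, with $|\zeta|<1$ and $\zeta(1)<0$.

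For $\eta>0$, the polynomials

$$P=B+h+\eta E_1,\qquad Q=B-h+\eta E_0$$

satisfy (2). Along the corresponding lift, the coordinate $y=2z-1$ equals

$$y_\eta(t)=\frac{2h+\eta(E_1-E_0)}{2B+\eta(E_1+E_0)}(c(t)).$$

Thus $y_\eta(0)=-1$ and $y_\eta(1)=1$, while $y_\eta(t)\to\zeta(t)$ as $\eta\to0$ for each $0<t<1$.

Let $m=\min_j|\zeta(t_j)|$, and let $I$ be the open interval between $0$ and $m\operatorname{sign}\zeta(t_1)$. Choose polynomials $q$ and $r$ of degree $n$ with simple roots, as follows. All roots of $q$ lie in $I$. One root of $r$ is $-1$, and the others lie in $(-1,0)$. Choose a small $\theta\neq0$ such that

- (a) $yq(y)+\theta r(y)$ has $n+1$ simple roots in $I$;
- (b) $\zeta(1)q(y)+\theta r(y)$ has $n$ simple roots in $I$.

This is possible because simple roots persist. In (a), the root near $0$ is $-\theta r(0)/q(0)+O(\theta^2)$, and the sign of $\theta$ can be chosen to put it in $I$.

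Define

$$U=h\,q(y)+\theta B\,r(y),\qquad W(t,y)=\zeta(t)q(y)+\theta r(y).$$

Then $U$ is multi-affine in $\xi$, has degree at most $n$ in $z$, and vanishes at the poles. Moreover,

$$[U]_{\hat c}(t)=[B]_c(t)\,W(t,y_\eta(t)).\tag{4}$$

This is zero at $t=0$, since $\zeta(0)=r(-1)=0$.

We count the sign changes of $W$ along the limiting path, which has three pieces.

1. On the segment from $(0,-1)$ to $(0,0)$, we have $W=\theta r(y)$. This gives $n-1$ sign changes.
2. On the graph of $\zeta$, the value of $W$ is the polynomial in (a) evaluated at $\zeta(t)$. Put $t_0=0$. On each of the $R$ intervals $[t_{j-1},t_j]$, the function $\zeta$ passes from one side of $I$ to the other. This gives at least $(n+1)R$ sign changes.
3. On the segment from $(1,\zeta(1))$ to $(1,1)$, the function $W$ is the polynomial in (b). This gives $n$ sign changes.

The function $W$ is nonzero at the two corners and at $(1,1)$. Hence it alternates in sign at

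$$(n+1)R+2n=(n+1)!-2$$

successive points of the path. We may take the last point to be $(1,1)$, and none to be a corner.

As $\eta\to0$, the graph of $y_\eta$ passes arbitrarily close to these points, in the same order. For a point $(t,\zeta(t))$, use the same $t$. For a point $(0,y^*)$ with $-1<y^*<0$, use the first time at which $y_\eta=y^*$. This time tends to $0$, because $\zeta(t)>y^*$ for all small $t$. For a point $(1,y^*)$ with $\zeta(1)<y^*\le1$, use the last time at which $y_\eta=y^*$, which similarly tends to $1$.

So for small $\eta$, the function (4) has type $(n+1)!-2$. Lemma 2 completes the induction. ∎

**Proof of Theorem 1 (II).** For $s=2$, take $0\rightleftharpoons X_1$ and $0\rightleftharpoons X_2$. For $s\ge3$, take $f,c,h$ from Lemma 3 with $n=s$, and put $R=s!-2$.

**Step 1: two more sign changes.** Choose a small $k$ whose sign is opposite to that of $[h]_c(t_1)$. Then $[h+kB]_c$ alternates in sign at $0,t_1,\dots,t_R$. Since $R$ is even, one of the two polynomials $h_1=\pm(h+kB)$ has the signs $-,+,\dots,-$ at $s!-1$ successive points $c(t)$ with $0<t<1$.

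Let $H=h_1+k'E_0$, with $k'>0$ small. Then $H(\mathbf 0)>0$ and $H(\mathbf 1)=0$. So $H\circ c$ has the signs $+,-,\dots,+,-$ at $s!$ successive points of $(0,1)$.

By Sard's theorem, we may choose $k'$ so that $-k'$ is a regular value of $(h_1/E_0)\circ c$ on $(0,1)$. All zeros of $H\circ c$ in $(0,1)$ are then simple. We can therefore select $s!-1$ zeros, at $s!/2$ of which $(H\circ c)'<0$.

**Step 2: isolated steady states.** Let

$$\hat f=(f_1+\varepsilon H,\ f_2,\dots,f_s).$$

For small $\varepsilon>0$, we have $(1-2\alpha_i)\hat f_i(\alpha)\ge0$ at every vertex, including the poles. Each selected $t$ gives a zero $c(t)$ of $\hat f$.

At these zeros, $\Delta_k(\hat f)=\Delta_k(f)>0$ for $k\ge2$. Since $c_1'=1$, replacing the first column of $D\hat f$ by

$$D\hat f\cdot c'=\big(\varepsilon(H\circ c)',0,\dots,0\big)^\top$$

does not change the determinant. Hence

$$\Delta_1(\hat f)=-\varepsilon\,(H\circ c)'\,\Delta_2(f).$$

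So all $s!-1$ zeros are nonsingular, and at $s!/2$ of them $\Delta_1,\dots,\Delta_s$ are all positive.

**Step 3: returning to the orthant.** Substitute $\xi_i=x_i/(1+x_i)$. Then

$$f^*(x)=\prod_j(1+x_j)\cdot\hat f(\xi)=\sum_\alpha x^\alpha\hat f(\alpha)$$

is a zero-one field. At corresponding zeros, $Df^*$ is obtained from $D\hat f$ by multiplying the columns by positive numbers. So the signs of all $\Delta_k$ are unchanged.

Finally, multiply $f_i^*$ by $\lambda^{s-i}$, with $\lambda>0$. The result is a zero-one field with the same $s!-1$ nondegenerate positive zeros. By Lemma 8, one sufficiently small $\lambda$ makes all $s!/2$ distinguished zeros stable. Section 2.1 realizes this field by an $s$-dimensional zero-one network. ∎

### 4.3 A decreasing area for three-dimensional networks

In this subsection, $f$ is a zero-one field whose coefficients $\gamma_\alpha$ span a three-dimensional space $S$. We call a zero-one field *two-sided* if all $P_i$ and all $Q_i$ are nonzero polynomials. We construct a decreasing area in Lemma 4, and use it to exclude recurrence in Lemma 5.

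On $\mathcal P^+$, define

$$\rho_\alpha=\prod_ix_i^{\alpha_i-1/2},\qquad g_\alpha=\rho_\alpha\gamma_\alpha,\qquad g=\sum_\alpha g_\alpha=\frac{f}{\sqrt{x_1\cdots x_s}}.$$

The fields $f$ and $g$ have the same oriented orbits. Let $\varphi_t$ be the local flow of $g$. Fix a determinant function on $S$, and for $u,v\in S$ put

$$\nu(x;u,v)=\big|\det(u,v,g(x))\big|+\sum_\alpha\big|\det(u,v,g_\alpha(x))\big|.\tag{5}$$

For each $x$, this is a norm of $u\wedge v$.

**Lemma 4.** *Let $x\in\mathcal P^+$ and $u,v\in S$.*

*(I) The function $t\mapsto\nu(\varphi_t(x);D\varphi_tu,D\varphi_tv)$ is nonincreasing.*

*(II) It is strictly decreasing if $f$ is two-sided and $u,v$ are linearly independent.*

*(III) If $f$ is two-sided and $f(x)=0$, then the eigenvalues of $Df(x)|_S$ satisfy $\operatorname{Re}(\lambda_i+\lambda_j)<0$ for $i\ne j$. In particular, $x$ is stable if and only if $\det Df(x)|_S<0$.*

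*Proof.* (I) Let $\mathcal A=\{\alpha:\gamma_\alpha\ne0\}$. For $\alpha,\beta\in\mathcal A$, put

$$d_\alpha=\frac{\rho_\alpha}2\sum_i\frac{|\gamma_{\alpha,i}|}{x_i}>0,\qquad K_{\alpha\beta}=\rho_\alpha\sum_{i:\ \alpha_i=\beta_i}\frac{|\gamma_{\alpha,i}|}{x_i}\ge0.$$

By (1), $(\beta_i-\frac12)\gamma_{\alpha,i}$ equals $-\frac12|\gamma_{\alpha,i}|$ if $\alpha_i=\beta_i$, and $\frac12|\gamma_{\alpha,i}|$ otherwise. Hence

$$A_{\alpha\beta}:=D(\log\rho_\beta)\cdot g_\alpha=d_\alpha-K_{\alpha\beta},\qquad A_{\alpha\alpha}=-d_\alpha.$$

For $J=Dg|_S$, it follows that, along a solution,

$$Jg_\alpha=\sum_\beta A_{\alpha\beta}g_\beta,\qquad\operatorname{tr}J=-\sum_\beta d_\beta,\qquad\frac d{dt}g_\alpha=\sum_\beta A_{\beta\alpha}\,g_\alpha.$$

Write $u(t)=D\varphi_tu$ and $v(t)=D\varphi_tv$, and set

$$\eta_\alpha=\det(u(t),v(t),g_\alpha),\qquad\eta_*=-\sum_\alpha\eta_\alpha.$$

Then $\nu$ is the $\ell^1$ norm of the vector $\eta$ indexed by $\mathcal A\cup\{*\}$. We use the identity

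$$\det(Ju,v,w)+\det(u,Jv,w)=(\operatorname{tr}J)\det(u,v,w)-\det(u,v,Jw).$$

It gives $\dot\eta_\alpha=\sum_\beta(A_{\beta\alpha}-d_\beta)\eta_\alpha-\sum_\beta A_{\alpha\beta}\eta_\beta$. That is,

$$\dot\eta_\alpha=\sum_\beta\big(K_{\alpha\beta}\eta_\beta-K_{\beta\alpha}\eta_\alpha\big)+d_\alpha\eta_*,\qquad\dot\eta_*=-\sum_\alpha d_\alpha\,\eta_*.\tag{6}$$

The matrix of (6) has nonnegative off-diagonal entries and zero column sums. So its solution operator $T$ over any time interval is nonnegative with column sums $1$. Such a matrix does not increase the $\ell^1$ norm.

(II) Draw an arrow $*\to\alpha$ for every $\alpha\in\mathcal A$, and an arrow $\beta\to\alpha$ when $K_{\alpha\beta}>0$. The latter means that $\alpha_i=\beta_i$ and $\gamma_{\alpha,i}\ne0$ for some $i$. This graph does not depend on time. We claim that some vertex is reachable from all vertices.

Otherwise, there are two disjoint nonempty sets $\mathcal A_1,\mathcal A_2\subset\mathcal A$ that no arrow leaves. Take $\alpha\in\mathcal A_1$ and $\beta\in\mathcal A_2$, and suppose $\alpha_i=\beta_i$ for some $i$. Since $f$ is two-sided, there is $\alpha'$ with $\alpha_i'=\alpha_i$ and $\gamma_{\alpha',i}\ne0$. This $\alpha'$ would lie in both sets. So $\beta=\mathbf 1-\alpha$ for every such pair, and therefore $\mathcal A_1=\{\alpha\}$ and $\mathcal A_2=\{\beta\}$.

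Any $\alpha'\in\mathcal A$ has $\gamma_{\alpha',i}\neq0$ for some $i$, and $\alpha_i'$ equals $\alpha_i$ or $\beta_i$. So $\alpha'\in\{\alpha,\beta\}$. This contradicts $\dim S=3$, and proves the claim.

By the claim, $T$ has a strictly positive row over any interval of positive length. The vector $\eta$ is nonzero and has sum zero, so it has entries of both signs. The triangle inequality is strict in that row, and hence $\|T\eta\|_1<\|\eta\|_1$.

(III) By (II), the map $e^{J}\wedge e^{J}$ strictly contracts the norm $\nu(x;\cdot)$, so its spectral radius is less than $1$. At a steady state, $J$ is a positive multiple of $Df|_S$. This gives the inequalities. At most one eigenvalue can then have nonnegative real part. Such an eigenvalue is real, and the product of the other two is positive. ∎

**Lemma 5.** *Let $f$ be two-sided. If $p\in\mathcal P^+$ is an $\omega$-limit point of a solution in $\mathcal P^+$, then $f(p)=0$.*

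*Proof.* Suppose $f(p)\ne0$. We construct a closed curve such that the area of any disc spanning it can be reduced by a fixed amount.

Let $f^\delta=f+\delta\bar f$, where $\bar f$ is saturated, and define $\varphi^\delta$ and $\nu^\delta$ as above. By Lemma 1, for $\delta>0$ the map $\varphi_t^\delta$ is defined on all of $\mathcal P^+$ for all $t\ge0$. For a Lipschitz map $\sigma$ from a planar domain to $\mathcal P^+$, put

$$\operatorname{Area}^\delta(\sigma)=\int\nu^\delta(\sigma;\partial_1\sigma,\partial_2\sigma).$$

This does not depend on the parametrization.

**Step 1: constants near $p$.** Choose a linear form $\ell$ and a closed ball $\mathcal B\subset\mathcal P^+$ centred at $p$, with $\ell(g)>0$ on $\mathcal B$. Choose $\tau>0$ such that $\varphi_t$ is defined on $\mathcal B$ for $0\le t\le\tau$. By Lemma 4 (II), compactness and continuous dependence, there is $\theta<1$ such that

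$$\nu^\delta(\varphi^\delta_\tau(x);D\varphi^\delta_\tau u,D\varphi^\delta_\tau v)\le\theta\,\nu^\delta(x;u,v)\tag{7}$$

for all $x\in\mathcal B$, all $u,v\in S$ and all small $\delta\ge0$.

Let $\chi\ge0$ be smooth and supported in $\mathcal B$, with $\chi(p)>0$. The one-form $\vartheta=\chi\ell$ satisfies $\vartheta(g)\ge0$ everywhere, and

$$a:=\int_0^\tau\vartheta\big(g(\varphi_t(p))\big)\,dt>0.$$

There is $C>0$ such that $|d\vartheta(u,v)|\le C\nu^\delta(x;u,v)$ on $\mathcal B$ for all small $\delta$. Put $b=(1-\theta)a/(2C)$.

**Step 2: a closed curve.** The given solution contains points $p'$ and $p''=\varphi_{t_0}(p')$, with $t_0\ge\tau$, both arbitrarily close to $p$. Let $\Gamma$ be the orbit arc from $p'$ to $p''$, followed by the straight segment back to $p'$.

The arc $\varphi_{[0,\tau]}(p')$ contributes nearly $a$ to $\int_\Gamma\vartheta$. The rest of the orbit arc contributes a nonnegative amount, and the segment contributes $O(|p'-p''|)$.

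Now consider the annulus swept out by $\varphi_t\circ\Gamma$ for $0\le t\le\tau$. The part swept out by the orbit arc lies in one orbit, so it has area zero. The part swept out by the segment has area $O(|p'-p''|)$.

We can therefore fix $p',p''\in\mathcal B$ so that $\int_\Gamma\vartheta\ge a/2$ and the annulus has $\operatorname{Area}^0<b/2$. Then fix $\delta>0$ so small that Step 1 applies and the annulus swept out by $\varphi^\delta_t\circ\Gamma$ has $\operatorname{Area}^\delta<b/2$.

**Step 3: reducing the area.** Since $\mathcal P^+$ is convex, $\Gamma$ bounds a Lipschitz disc in $\mathcal P^+$, possibly with self-intersections. Let $\sigma$ be any such disc. By Stokes' theorem, the part of $\sigma$ in $\mathcal B$ has $\operatorname{Area}^\delta\ge a/(2C)$. By (7) and Lemma 4 (I),

$$\operatorname{Area}^\delta(\varphi_\tau^\delta\circ\sigma)\le\operatorname{Area}^\delta(\sigma)-b.$$

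Attach the annulus to $\varphi_\tau^\delta\circ\sigma$. This gives a new Lipschitz disc with boundary $\Gamma$ and area at most $\operatorname{Area}^\delta(\sigma)-b/2$. Repeating the construction produces a disc of negative area, which is impossible. ∎

### 4.4 Limit sets

It remains to treat limit points on the boundary, and to pass from Theorem 2 (I) to convergence.

We first simplify the field. Since $\dot x_i\ge-x_iQ_i$, a positive coordinate stays positive. Solutions are analytic, so the set $Z$ of vanishing coordinates is the same at all times $t>0$. For a solution that is nonnegative for all real $t$, it is the same at all times. For $i\in Z$ we have $P_i=0$ along the solution, and therefore

$$\gamma_{\alpha,i}=0\quad\text{whenever $i\in Z$ and $\alpha$ vanishes on $Z$.}\tag{8}$$

So the subspace $\{x_Z=0\}$ is invariant. On it, $f$ is a zero-one field in the remaining variables, with coefficients in $S_Z=\{v\in S:v_Z=0\}$.

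Given a bounded solution $x(t)$, we delete its vanishing coordinates. We also replace each coordinate with $f_i\equiv0$ by its constant value. If no coordinate remains, there is nothing to prove. Otherwise, after a shift of time, we may assume that

$$x(t)\text{ is positive},\quad\text{no }f_i\text{ is identically zero},\quad S=\operatorname{span}\{\gamma_\alpha\},\quad\dim S\le3.\tag{9}$$

Under (9), *if $\Omega$ contains a positive point, then $f$ is two-sided.* Indeed, otherwise some $x_i(t)$ is monotone. Then $x_i$ is constant on the invariant set $\Omega$, so $f_i=0$ on $\Omega$. But a nonzero polynomial whose coefficients all have one sign has no positive zero.

**Lemma 6.** *Assume (9). Let $p\in\Omega$, and let $Z$ be its set of vanishing coordinates. If $\dim S_Z\le2$, then $f(p)=0$.*

*Proof.* Suppose $f(p)\ne0$. The solution $y(t)$ through $p$ stays in $\Omega$ for all real $t$. So it is bounded, and it lies in the relative interior of the face $\Phi=\{x\in\mathcal P:x_Z=0\}$. Also (8) holds for this $Z$. The face has direction space $S_Z$, which contains $f(p)$, so its dimension is $1$ or $2$.

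The divergence of $f$ along $\Phi$ is $-\sum_{i\notin Z}Q_i$. Suppose it vanishes at a point in the relative interior of $\Phi$. Then all these $Q_i$ vanish on $\Phi$. So all coordinates of $y(t)$ are nondecreasing, and hence so are all $f_i(y(t))=P_i(y(t))$. This makes $y$ unbounded. The divergence is therefore negative on the relative interior of $\Phi$.

If $\dim\Phi=1$, it follows that $|\dot y(t)|\ge|f(p)|$ for all $t\le0$. The motion is along a line, so $y$ is again unbounded. Hence $\dim\Phi=2$.

We claim that $\Omega\subset\Phi$. This is clear if $Z=\emptyset$. Otherwise, the linear forms $v\mapsto v_i$ on $S$, for $i\in Z$, vanish on the plane $S_Z$ and are positive at $x(0)-p$. So they are positive multiples of one another. If $\gamma_{\alpha,i}>0$ for one $i\in Z$, the same then holds for all $i\in Z$. This forces $\alpha$ to vanish on $Z$, contrary to (8). So for $i\in Z$, the coordinate $x_i(t)$ is nonincreasing, and it tends to $p_i=0$. The claim follows.

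Let $\mathbb E$ be the plane containing $\Phi$. By Liouville's formula, no bounded subset of $\Phi$ of positive area is invariant in both time directions. So $\Omega$ has area zero. Also $\mathbb E\setminus\Omega$ is connected, since a bounded component would be an open invariant subset of the convex hull of $\Omega$.

Take a short segment through $p$ in $\mathbb E$ that is transverse to $f$. The set $\Omega$ contains no subsegment of it, because $\Omega$ is invariant and has area zero. So we may assume that its endpoints lie outside $\Omega$. Join them by a polygonal path in $\mathbb E\setminus\Omega$, forming a closed polygon $\Lambda$.

Let $\bar x(t)$ be the orthogonal projection of $x(t)$ to $\mathbb E$. Since $x(t)$ approaches $\Omega\subset\mathbb E$, the curve $\bar x(t)$ approaches $\Omega$, and $\dot{\bar x}-f(\bar x)\to0$. So for large $t$ it avoids the polygonal path, and it crosses the segment only transversally and in one direction. It crosses infinitely often, because $p\in\Omega$.

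Each crossing changes the winding number of $\Lambda$ about $\bar x(t)$ by the same amount $\pm1$. But the winding number of a fixed polygon is bounded. This is a contradiction. ∎

**Proof of Theorem 2.** We may assume (9).

(I) Let $p\in\Omega$. If $\dim S_Z\le2$, apply Lemma 6. Otherwise $S_Z=S$ has dimension three. Then $Z=\emptyset$, because $x(0)-p\in S$. So $p$ is positive and $f$ is two-sided, and Lemma 5 applies.

(II) Suppose $\Omega$ contains a positive point $p$, so that $f$ is two-sided. At every positive steady state, either $Df|_S$ is invertible, or $0$ is a simple eigenvalue and all others have negative real parts. For $\dim S=3$, this follows from Lemma 4 (III). For $\dim S\le2$, it follows from $\operatorname{tr}Df|_S=-\sum_iQ_i<0$.

Assume $\Omega\ne\{p\}$. Since $\Omega$ is compact and connected, every neighbourhood of $p$ contains a connected subset of $\Omega$ with more than one point. By (I), $Df(p)|_S$ is then singular. A local centre manifold at $p$ is a curve containing all nearby steady states. So $\Omega$ contains an open arc of this curve, made of positive steady states.

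By Lemma 9, every solution that comes close enough to a point of this arc converges. So $x(t)$ converges, a contradiction. Thus $\Omega=\{p\}$.

Finally, if $\Omega$ has no positive point, it is a connected set of boundary steady states. If these are finite in number, $\Omega$ is a single point. ∎

**Proof of Corollary 2.** Every solution converges, by Theorem 2. After the constant species are removed, the existence of a nondegenerate positive steady state implies that $f$ is two-sided and that its coefficients span a three-dimensional space. By Lemma 4 (III), every steady state in $\mathcal P$ is either stable or a hyperbolic saddle with a two-dimensional stable manifold. The steady states are isolated, so there are at most countably many saddles. The union of their stable manifolds has measure zero. ∎

## 5 Supporting information

### S1 Appendix. Three classical tools

**Lemma 7** (Bernstein's bound for the unit cube [6]). *A system of $s$ multi-affine equations in $s$ variables has at most $s!$ isolated solutions in $(\mathbb C\setminus\{0\})^s$.*

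We need the theorem of Fisher and Fuller [11] in a form that gives one scaling for several matrices, so we include its short proof.

**Lemma 8.** *Let $J$ be a real $s\times s$ matrix. Suppose that for each $k$, the lower right $k\times k$ minor $m_k$ of $-J$ is positive. Then for all small $\lambda>0$, all eigenvalues of $\operatorname{diag}(\lambda^{s-1},\dots,\lambda,1)J$ have negative real parts.*

*Proof.* Put $m_0=1$. The characteristic polynomial is

$$\sum_{j=0}^s\lambda^{j(j-1)/2}\big(m_j+O(\lambda)\big)z^{s-j}.$$

Fix $1\le k\le s$, substitute $z=\lambda^{k-1}w$, and divide by the lowest power of $\lambda$. As $\lambda\to0$, the result tends to $w^{s-k}(m_{k-1}w+m_k)$. So there is an eigenvalue $-\lambda^{k-1}(m_k/m_{k-1}+o(1))$. These $s$ eigenvalues are distinct for small $\lambda$, so there are no others. ∎

The last lemma is the centre manifold reduction theorem [17, Theorem 2] in the case where the reduced flow is trivial.

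**Lemma 9.** *Let $p$ be an interior point of a $C^2$ arc of zeros of a smooth vector field. Suppose that $0$ is a simple eigenvalue of the Jacobian matrix at $p$, and that all other eigenvalues have negative real parts. Then every solution starting close enough to $p$ converges to a point of the arc.*
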